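# The local isoperimetric inequality under integral Ricci bounds, by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Dai–Wei–Zhang estimate for the Dirichlet isoperimetric constant of a ball in a possibly collapsed manifold with small integral Ricci curvature. We attach to every point the ball whose volume is twice that of the given domain, and apply Fubini's theorem. No relative isoperimetric inequality, reverse doubling or Vitali covering is needed. The constant improves from $10^{2n+4}$ to $36\cdot 3^{n-1}$. We also correct the side condition of the original statement on closed manifolds, and show that the correction is optimal.

## 1. Introduction

Let $M$ be a complete connected Riemannian manifold of dimension $n\ge2$, and let $p>n/2$. Balls are open, and $|\cdot|$ denotes volume or hypersurface area. Let $\rho\ge 0$ be the negative part of the lowest eigenvalue of $\mathrm{Ric}$, and put

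$$k(x,p,R)=R^2\Big(\frac1{|B(x,R)|}\int_{B(x,R)}\rho^p\Big)^{1/p},\qquad k(p,R)=\sup_x k(x,p,R).$$

The normalized Dirichlet isoperimetric constant of a ball $B$ is

$$\mathrm{ID}_n^*(B)=\sup_\Omega\frac{|B|^{1/n}\,|\Omega|^{1-1/n}}{|\partial\Omega|},$$

where $\Omega$ ranges over domains with smooth boundary and $\overline\Omega\subset B$.

### Known results

Dai, Wei and Zhang [DWZ, Theorem 1.1] state that there is $\varepsilon(n,p)>0$ such that, if $k(p,1)\le\varepsilon$, $r\le1$ and $\partial B(x_0,1)\neq\emptyset$, then

$$\mathrm{ID}_n^*(B(x_0,r))\le 10^{2n+4}\,r. \tag{1}$$

Earlier, Yang [Y] had treated the noncollapsed case, and Gallot [Ga] and Petersen–Sprouse [PS] had bounded the global constant of a closed manifold. Rose [R] independently obtained a weaker local estimate.

The simplest proof of (1) that I know is the original one. It quotes the comparison and change-of-scale estimates of Petersen and Wei [PW1, PW2], and then has five steps:

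1. prove a reverse doubling theorem;
2. use a point-selection lemma of Gromov [Gr] to prove a relative isoperimetric inequality on balls, with an error term;
3. find around each point of $\Omega$ a ball bisected by $\partial\Omega$, and absorb the error on that ball;
4. sum over a Vitali subfamily, following Anderson [An];
5. rescale from a small radius $r_0(n)$ to all $r\le1$.

The result was extended to Bakry–Émery curvature in [WW]. The scheme of Gromov and Anderson is also used in [DWZ2]. Under pointwise Ricci bounds, related inequalities have been proved by the ABP method [IRV].

### Statement

The side condition in (1) needs a correction when $M$ is closed and $r$ is close to $1$. On the round sphere of diameter $1$ we have $k(p,1)=0$ and $\partial B(x_0,1)\ne\emptyset$. Yet the domains $B(x_0,t)$ with $t\uparrow1$ show that $\mathrm{ID}^*_n(B(x_0,1))=\infty$.

The proof in [DWZ] uses that balls of radius $2r$ have at most half the volume of larger concentric balls. This comes from their Theorem 3.3, which is stated for noncompact $M$. In particular, that proof needs a point at distance $2r$ from $x_0$, which is the case $\delta=1$ below.

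**Theorem 1.** *There is $\varepsilon=\varepsilon(n,p)>0$ such that the following hold whenever $k(p,1)\le\varepsilon$ and $B=B(x_0,r)$ with $r\le1$.*

*(a) Every smooth domain $\Omega\subset B$ with $|\Omega|\le|B|/8$ satisfies*
$$|B|^{1/n}|\Omega|^{1-1/n}\le 36\cdot2^{n-1}\,r\,|\partial\Omega|.$$

*(b) If $M$ has a point at distance $(1+\delta)r$ from $x_0$, where $0<\delta\le1$, then*
$$\mathrm{ID}_n^*(B)\le 36\,(1+2/\delta)^{n-1}\,r.$$

If $M$ is noncompact, we may take $\delta=1$ and obtain $\mathrm{ID}^*_n(B)\le36\cdot3^{n-1}r$ for all $r\le 1$. In general, $\delta=2/99$ gives $1+2/\delta=100$, and hence:

**Corollary 2.** *If $k(p,1)\le\varepsilon$ and $r\le1$, then (1) holds whenever $M$ has a point at distance $\frac{101}{99}r$ from $x_0$. In particular, it holds for all $r\le\frac{99}{101}$ if $\partial B(x_0,1)\ne\emptyset$.*

This is the full range of radii for which the original statement is true in all dimensions. Section 4 shows that it fails in high dimensions for each $r\in(\frac{99}{101},1]$.

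### What is new

The new argument is the count in Section 3, which, with one further application of Lemma 3 for large domains, replaces steps 1–5. It uses balls $U_z$ of a fixed *volume*, rather than a fixed radius, and rests on two facts:

- The dual sets $\{z: y\in U_z\}$ are star-shaped about $y$, by the triangle inequality. So comparison geometry applies to them.
- Every $z$ belongs to the dual sets of exactly the same volume of points $y$. So there is no overlap to estimate.

I have not found this device in the literature. The improved constant and the optimal side condition are by-products.

The other ideas are known. Comparing a set with balls of twice its volume goes back to Coulhon and Saloff-Coste [CS]. Viewing a geodesic from the endpoint farther from its crossing with $\partial\Omega$ is Gromov's idea [Gr], also used in [DWZ]. Section 2 is a version of the estimates of [PW1, PW2], in the ray-by-ray form of Aubry [Au].

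We prove Section 2 in full, although [DWZ] quotes most of the corresponding material. Thus the only inputs are polar coordinates, the Riccati inequality, the area formula and Fubini's theorem.

## 2. Comparison on star-shaped sets

An open set $S$ is *star-shaped about $o$* if it contains every minimizing geodesic from $o$ to any of its points.

Let $\Sigma$ be a compact smooth hypersurface and $0<\tau\le1$. The *shadow* $\mathrm{Sh}_\tau(o)$ is the set of $y$ such that some minimizing geodesic from $o$ to $y$ meets $\Sigma$ at a point $z$ with $d(o,z)\ge\tau\, d(o,y)$. This is a closed condition on the pair $(o,y)$.

**Lemma 3.** *There is $K=K(n,p)$ such that, if $S\subset B(o,s)$ is star-shaped about $o$ and $0<\tau\le1$, then*

$$|S|\le 2\tau^{-n}|B(o,\tau s)|+Ks^{2p}\int_S\rho^p, \tag{2}$$

$$|S\cap \mathrm{Sh}_\tau(o)|\le \tau^{1-n}s\,|S\cap\Sigma|+Ks^{2p}\int_S\rho^p. \tag{3}$$

*Proof.* Use polar coordinates about $o$. Apart from $o$ and its cut locus, $S$ is given by $0<t<\ell(\theta)$, where $\ell(\theta)\le s$. Write the volume element as $A\,dt\,d\theta$, with $A=t^{n-1}j$. Put $I(\theta)=\int_0^{\ell(\theta)}\rho^pA\,dt$, so that $\int I\,d\theta=\int_S\rho^p$. We claim that on each ray

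$$j(t)\le 2j(a)+Ks^{2p-n}I\qquad(0<a\le t<\ell). \tag{4}$$

Let $\psi=j'/j=A'/A-(n-1)/t$, which is bounded near $t=0$. The Riccati inequality for the mean curvature $A'/A$ reads

$$\psi'\le\rho-\frac{\psi^2}{n-1}-\frac{2\psi}t.$$

Put $q=2p-1>n-1$ and $c=\frac q{n-1}-1>0$. Where $\psi>0$,

$$(\psi^qA)'\le \psi^{q-1}(q\rho-c\psi^2)A-(2q-n+1)\frac{\psi^qA}{t}\le C\rho^pA,\qquad C=q^pc^{1-p}.$$

For the last inequality, note that the first term is positive only if $\psi^2<q\rho/c$, and that $q-1=2(p-1)$.

The function $\psi_+^qA$ is $C^1$ and tends to $0$ as $t\to0$. Hence $\psi_+^qA\le CI$, and so

$$(j^{1/q})'=\tfrac1q\,\psi\, j^{1/q}\le\tfrac1q\,(CI)^{1/q}\,t^{-(n-1)/q}.$$

Since $q-(n-1)=2p-n>0$, integration gives

$$j(t)^{1/q}\le j(a)^{1/q}+\frac{(Cs^{2p-n}I)^{1/q}}{2p-n}.$$

Now (4) follows from the elementary inequality $(u+v)^q\le2u^q+C_qv^q$ for $u,v\ge0$.

To obtain (2), take $a=\tau t$ in (4), multiply by $t^{n-1}$, and integrate in $t$ and $\theta$.

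For (3), let $Z(\theta)$ be the set of times in $(0,\ell(\theta))$ at which the ray meets $\Sigma$. Radial projection from $\Sigma$ to the unit sphere has Jacobian $|\cos\alpha|/A$, where $\alpha$ is the angle between the ray and the normal of $\Sigma$. By the area formula,

$$\int\sum_{a\in Z(\theta)}A(a,\theta)\,d\theta\le|S\cap\Sigma|.$$

If $(t,\theta)\in S$ lies in the shadow, then $a\le t\le\min(a/\tau,s)$ for some $a\in Z(\theta)$. By (4), the integral of $A$ over these $t$ is at most

$$\sum_{a\in Z(\theta)}\frac2n\, j(a)\min(a/\tau,s)^n+Ks^{2p}I\ \le\ \tau^{1-n}s\sum_{a\in Z(\theta)}A(a,\theta)+Ks^{2p}I.$$

Integrating in $\theta$ gives (3). ∎

The next lemma is the standard change of scale of [PW2, §2.3]. It transfers the curvature hypothesis to a single ball.

**Lemma 4.** *There is $\varepsilon(n,p)>0$ such that, if $k(p,1)\le\varepsilon$ and $r\le1$, then*

$$K(5r)^{2p}\int_{B(x_0,5r)}\rho^p\le\frac1{48}\,|B(x_0,r)|. \tag{5}$$

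*Proof.* Applying (2) to $S=B(o,R)$ shows that

$$K\,k(o,p,R)^p\le\tfrac12\quad\Longrightarrow\quad|B(o,R)|\le4\tau^{-n}|B(o,\tau R)|. \tag{6}$$

Put $\kappa=25^p4^{n+1}\varepsilon^p$, and choose $\varepsilon$ so that $4\cdot5^nK\kappa=\frac1{48}$. Then (6) applies to all unit balls. We claim that $k(x_0,p,R)^p\le\kappa$ for $R\le5$.

If $R\le1$, then (6) gives $k(x_0,p,R)^p\le4R^{2p-n}\varepsilon^p\le\kappa$.

If $1<R\le5$, take a maximal $\frac12$-separated set $\{x_i\}$ in $B(x_0,R-\frac14)$. The balls $B(x_i,1)$ cover $B(x_0,R)$, while the balls $B(x_i,\frac14)$ are disjoint and lie inside it. Therefore

$$\int_{B(x_0,R)}\rho^p\le\varepsilon^p\sum_i|B(x_i,1)|\le4^{n+1}\varepsilon^p\,|B(x_0,R)|,$$

which proves the claim.

So the left side of (5) is at most $K\kappa|B(x_0,5r)|$. By (6), this is at most $4\cdot5^nK\kappa\,|B(x_0,r)|$. ∎

## 3. Proof of Theorem 1

We use only the scale-invariant condition (5), so we may assume $r=1$. Write $\lambda B=B(x_0,\lambda)$, $m=|\Omega|$ and $\Sigma=\partial\Omega$. Since $2p>n$, (5) implies

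$$Ks^{2p}\int_{5B}\rho^p\le\frac1{48}\Big(\frac s5\Big)^n|B|\qquad(0<s\le5). \tag{7}$$

### Part (a)

For $z\in M$, let

$$U_z=\{\,y:\ |B(z,d(z,y))|<2m\,\}.$$

The volume of a ball is continuous in its center and radius, and $2m<|M|$. Hence the condition $y\in U_z$ is open in $(y,z)$, and $U_z$ is a ball about $z$ of volume exactly $2m$.

Define $s\in(0,2]$ by $(s/2)^n|B|=8m$. For $x\in\Omega$ we have $B\subset B(x,2)\subset5B$. Applying (2) and (7) to $B(x,2)$, with $\tau=s/2$, gives

$$|B|\le2(2/s)^n|B(x,s)|+\tfrac1{48}|B|.$$

Thus $|B(x,s)|\ge2m$, and so $U_x\subset B(x,s)\subset 3B$.

For $y\in3B$, consider the dual set

$$V_y=\{\,z\in B(y,s):\ y\in U_z\,\}\subset5B.$$

It is star-shaped about $y$. Indeed, if $z'$ lies on a minimizing geodesic from $y$ to $z$, then $B(z',d(z',y))\subset B(z,d(z,y))$ by the triangle inequality.

Let $\mathrm{Sh}=\mathrm{Sh}_{1/2}$, and define a measure $\mu$ by

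$$\mu(E)=2^{n-1}s\,|E\cap\Sigma|+Ks^{2p}\int_{E\cap5B}\rho^p.$$

By (3), for $x\in\Omega$ and $y\in 3B$,

$$|U_x\cap\mathrm{Sh}(x)|\le\mu(U_x),\qquad |V_y\cap\mathrm{Sh}(y)|\le\mu(V_y).$$

Now count the pairs $(x,y)$ with $x\in\Omega$ and $y\in U_x\setminus\Omega$. They form a set of measure at least $m^2$, and each satisfies $y\in 3B$ and $x\in V_y$. A minimizing geodesic from $x$ to $y$ meets $\Sigma$ in one of its two halves, so $y\in\mathrm{Sh}(x)$ or $x\in\mathrm{Sh}(y)$. By Fubini's theorem,

$$m^2\le\int_\Omega\mu(U_x)\,dx+\int_{3B}\mu(V_y)\,dy\le m\,\mu(M)+\int_M|U_z|\,d\mu(z)=3m\,\mu(M).$$

By (7) and the choice of $s$, we have $\mu(M)\le2^{n-1}s|\Sigma|+m/6$. Therefore

$$m\le6\cdot2^{n-1}s\,|\Sigma|.$$

Since $s=2(8m/|B|)^{1/n}\le6(m/|B|)^{1/n}$, this proves (a).

### Part (b)

By (a), we may assume $m>|B|/8$. Choose $o$ with $d(o,x_0)=1+\delta$, and put $S=B(o,2+\delta)$ and $\tau=\delta/(2+\delta)$. Then $\Omega\subset S\subset5B$.

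A minimizing geodesic from $o$ to a point of $\Omega$ meets $\Sigma$ at distance at least $\delta$ from $o$. Hence $\Omega\subset S\cap\mathrm{Sh}_\tau(o)$, and (3) and (7) give

$$m\le3\tau^{1-n}|\Sigma|+\tfrac1{48}|B|\le3\tau^{1-n}|\Sigma|+\tfrac16m.$$

It follows that

$$|B|^{1/n}m^{1-1/n}\le 8^{1/n}m\le11\,(1+2/\delta)^{n-1}|\Sigma|.\qquad∎$$

## 4. The side condition is optimal

This section is not needed for the proof. It shows that the factor $(1+2/\delta)^{n-1}$ in Theorem 1(b) is necessary.

**Proposition 5.** *For every $n\ge2$, $0<\delta\le 1$ and $r>0$, there are a closed $n$-manifold with $\mathrm{Ric}\ge0$ and a point $x_0$ such that some point lies at distance $(1+\delta)r$ from $x_0$, and*

$$\mathrm{ID}_n^*(B(x_0,r))\ge\frac2n\,(1+2/\delta)^{n-1}\,r.$$

*Proof.* The example is a thin cone, capped at both ends. By scaling, take $r=1$. Put $L=2+\delta$, fix a small $\eta>0$, and then take $\lambda>0$ much smaller than $\eta$.

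Convolve $\min\{t-\eta/2,\ \lambda t,\ L-t\}$ with a sufficiently narrow even mollifier. This gives a smooth concave function $f$ on $[\eta/2,L]$ with $|f'|\le1$ and $f\le\lambda t$, and with $f=\lambda t$ on $[\eta,L-\eta]$.

The metric $dt^2+f(t)^2g_{S^{n-1}}$ is flat near both poles, so it is a smooth metric on $S^n$. Its curvature is nonnegative, because $-f''/f\ge0$ and $(1-f'^2)/f^2\ge0$. The distance between points at levels $t$ and $t'$ lies between $|t-t'|$ and $|t-t'|+\pi\lambda L$.

Place $x_0$ at level $1+\delta+\eta$. The pole $t=\eta/2$ is at distance more than $1+\delta$ from $x_0$. The closure of $\Omega=\{t>\delta+2\eta\}$ lies in $B(x_0,1)$ once $\pi\lambda L<\eta$. Hence

$$\mathrm{ID}_n^*(B(x_0,1))\ge\frac{|\Omega|}{|\partial\Omega|}\ge\frac{(L-\eta)^n-(\delta+2\eta)^n}{n(\delta+2\eta)^{n-1}}.$$

As $\eta\to0$, the right side tends to

$$\frac{(2+\delta)^n-\delta^n}{n\,\delta^{n-1}}>\frac2n\,(1+2/\delta)^{n-1}.\qquad∎$$

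Given $r\in(\frac{99}{101},1]$, choose $0<\delta<\frac2{99}$ with $(1+\delta)r\ge1$. These examples have $k(p,1)=0$ and $\partial B(x_0,1)\neq\emptyset$. Since $1+2/\delta>100$, they violate (1) for large $n$. So the numbers $\frac{101}{99}$ and $\frac{99}{101}$ in Corollary 2 cannot be improved uniformly in $n$.
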